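\documentclass[leqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Bad}{\mathfrak{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\gr}{\mathsf{g}}
\newcommand{\vt}{\boldsymbol{t}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem*}{Main Theorem}
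\newtheorem*{mainlemma*}{Main Lemma}
\newtheorem*{keylemma*}{Key Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The Calabi--Yau property for Legendrian submanifolds]{The Calabi--Yau property for holomorphic Legendrian submanifolds of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D10; Secondary 32H02, 32T15, 53A15}

\begin{document}
\begin{abstract}
We prove that every holomorphic Legendrian or isotropic immersion of a compact strongly pseudoconvex domain, of any dimension, into a complex contact manifold is a uniform limit of complete embeddings of the same kind. In particular, the unit ball of $\C^n$ is a complete bounded Legendrian submanifold of $\C^{2n+1}$. This yields complete bounded Lagrangian balls in $\C^{2n}$ and weakly complete bounded improper affine fronts in $\R^{2n+1}$.
\end{abstract}
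\maketitle

\section{Introduction}
Let $(X,\xi)$ be a complex contact manifold. A holomorphic immersion of an $n$-dimensional manifold into $X$ is \emph{isotropic} if it is tangent to $\xi$. This forces $\dim X\geq 2n+1$, and in the case of equality the immersion is called \emph{Legendrian}. The basic example of a contact manifold is $\C^{2n+1}$ with the form
\[
   dz-y\cdot dx\qquad (x,y\in\C^n,\ z\in\C).
\]
The main theorem of the preprint \cite{MUY} of Mart\'\i n, Umehara and Yamada asserts that the unit disc has a complete Legendrian immersion into an arbitrary bounded domain of $\SL(2,\C)$, and hence a complete bounded one into $\C^3$. Since then, the following results have been obtained:
\begin{enumerate}
\item Isotropic immersions of a compact bordered Riemann surface into the standard contact spaces are uniform limits of complete isotropic embeddings with Jordan boundary (Alarc\'on, Forstneri\v c and L\'opez \cite[Theorem 1.2]{AFL}).
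\item The same is true in every complex contact manifold (Alarc\'on and Forstneri\v c \cite[Theorem 1.3]{AF2}).
\item Bordered Riemann surfaces have complete proper isotropic embeddings into convex domains of the standard contact spaces of dimension at least five (Svetina \cite{Sv}).
\end{enumerate}
All of them concern curves. The construction of Legendrian submanifolds of higher dimension is raised as a problem in the introduction of \cite{AFL}. Products of curves give complete bounded Legendrian polydiscs, but they do not give the unit ball $\B^n$ for $n\geq2$. If the contact condition is dropped, complete bounded embeddings of strongly pseudoconvex domains were found in \cite{AF1,DD}. Those constructions use many freely chosen component functions, whereas a Legendrian submanifold is locally the $1$-jet of a single function.

In this paper, we remove the restriction on the dimension. By a \emph{compact strongly pseudoconvex domain} we mean the closure $M$ of a relatively compact, smoothly bounded, strongly pseudoconvex domain $M^\circ$ in a Stein manifold. In dimension one, these are the compact bordered Riemann surfaces. A map is holomorphic on $M$ if it is so near $M$.

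\begin{maintheorem*}
Let $M$ be a compact strongly pseudoconvex domain of dimension $n\geq1$, and let $X$ be a complex contact manifold. Then every isotropic holomorphic immersion $F\colon M\to X$ is a uniform limit on $M$ of continuous injective maps $\tilde F\colon M\to X$ such that $\tilde F|_{M^\circ}$ is a complete isotropic holomorphic embedding.
\end{maintheorem*}

Since $\tilde F(M)$ is compact, completeness does not depend on the Riemannian metric of $X$. The case $n=1$ is the result (2) above. As applications, we obtain for every $n$:
\begin{enumerate}
\item a complete Legendrian embedding of $\B^n$ into any nonempty open subset of a complex contact manifold of dimension $2n+1$ (Theorem~\ref{thm:ball}),
\item a complete bounded holomorphic Lagrangian immersion $\B^n\to\C^{2n}$ (Theorem~\ref{thm:ball}),
\item a weakly complete bounded improper affine front $\B^n\to\R^{2n+1}$ (Theorem~\ref{thm:affine}).
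\end{enumerate}

We follow Nadirashvili's principle \cite{Na} of moving the boundary perpendicularly to the displacement made so far. Our deformations have the form
\begin{equation}\label{eq:shear}
   (x,y,z)\longmapsto(x,y+\eta,z+g),\qquad dg=\eta\cdot dx.
\end{equation}
For $n\geq2$, the critical set of $x$ reaches the boundary, and the obvious solutions, in which $g$ is a multiple of a power of $\det dx$, vanish there. We construct solutions which do not have this defect, provided that $x$ has finite multiplicity. We also show that $2n+2$ preliminary small deformations make $x$ finite in a uniform sense. The gain of length is then bounded below independently of the immersion.

Several ingredients are adapted from other work. Sums of peak functions go back to Hakim and Sibony \cite{HS} and L\o w \cite{Lo}, and were used for completeness by Drinovec Drnov\v sek \cite{DD}. Proposition~\ref{prop:move} is an estimated transversality statement in the spirit of Donaldson \cite{Do} and Auroux \cite{Au}, expressed by rescaled limits as in Mohsen \cite{Mo}. The functions $g$ in \eqref{eq:shear} form the ramification module of Ishikawa \cite{Is}. Solving underdetermined linear systems by differential operators is an idea of Gromov \cite[2.3.8]{Gr}.

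Section~\ref{sec:main} reduces the Main Theorem to a Key Lemma, and Section~\ref{sec:proof} proves that lemma. Section~\ref{sec:appl} contains the applications. The appendix supplies two algebraic lemmas on the equation $dg=\eta\cdot dx$.

\section{The Main Lemma}\label{sec:main}
\subsection{Preliminaries}
Fix $M$ and a point $o\in M^\circ$. We use Forn\ae ss' embedding theorem \cite{Fo}: a Stein neighborhood $S$ of $M$ can be realized as a closed submanifold of a convex open set in a complex Euclidean space, carrying a smooth function $\rho$ with positive definite real Hessian, such that
\[
  M=S\cap\{\rho\leq0\},\qquad d(\rho|_S)\neq0\ \text{ on }\partial M.
\]
We shrink $S$ when necessary. For an immersion $F$ of $M$ into a Riemannian manifold, $\dist_F$ denotes the induced distance on $M$.

The manifold $J^1L$ of $1$-jets of sections of a holomorphic line bundle $L\to S$ is Stein. It has a canonical contact structure, for which the $1$-jets of sections are Legendrian. The next lemma is a version of the Legendrian neighborhood theorem; compare \cite[Section 5]{AF2}.

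\begin{lemma}\label{lem:tube}
Let $F\colon S\to X$ be an isotropic holomorphic immersion and let $L=F^*(TX/\xi)$. Then $F$ extends to a holomorphic immersion $\Psi$ of a neighborhood of the zero section of $J^1L$ into $X$ which pulls $\xi$ back to the canonical contact structure.
\end{lemma}
\begin{proof}
Let $\theta\colon TX\to TX/\xi$ be the projection and $\theta_0$ the canonical $L$-valued contact form of $J^1L$. The $L$-valued symplectic form $d\theta$ on $F^*\xi$ gives a surjection $F^*\xi\to T^*S\otimes L$. It splits because $S$ is Stein. Adding a suitable homomorphism with values in $TS$, we make the image of the splitting isotropic. Splitting also $F^*TX\to L$ and $J^1L\to L$, we obtain an injective homomorphism $T(J^1L)|_S\to F^*TX$ which extends $dF$, carries $\theta_0$ to $\theta$, and preserves the symplectic forms on their kernels.

By the tubular neighborhood theorem for the Stein graph of $F$ (see \cite[Chapter 3]{F}), this homomorphism is the differential of an immersion $\Psi_1$ defined near $S$. The identification of $\Psi_1^*(TX/\xi)$ with $L$ extends from $S$ to a neighborhood. The forms $\theta_t=(1-t)\theta_0+t\Psi_1^*\theta$, $0\leq t\leq 1$, are then contact near $S$. Gray's vector field $V_t\in\ker\theta_t$, defined by $\dot\theta_t+d\theta_t(V_t,\cdot)=0$ on $\ker\theta_t$, vanishes along $S$. We obtain $\Psi$ by composing $\Psi_1$ with its time-one flow.
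\end{proof}

\begin{definition}
A \emph{patch} is an open set $U\Subset S$ together with holomorphic maps $w\colon S\to\C^n$ and $H_0\colon S\to\C$, such that $w$ is a coordinate system near $\overline U$, the functions $\partial\rho/\partial w_1$ and $H_0$ have no zeros on $\overline U$, and $H_0$ vanishes on the critical set of $w$.

A \emph{chart} of a contact manifold $Y$ of dimension $2n+1$ is a triple $(\Theta,H,V)$. Here $H$ is a holomorphic function on $Y$; the map $\Theta=(x,y,z)$ to $\C^{2n+1}$ is meromorphic on $Y$ and is a local contact biholomorphism on $\{H\neq0\}$; and $V\subset\{H\neq0\}$ is an open set on which $\Theta$ is injective.
\end{definition}

Every point of $\partial M$ lies in a patch. Suppose that $\sigma\not\equiv0$ is a holomorphic section of $L$, and that $H_1\not\equiv0$ is a holomorphic function vanishing on its zero set. Then
\begin{equation}\label{eq:standard}
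  \Theta\bigl(j^1_q(f\sigma)\bigr)=\Bigl(w,\frac{\partial f}{\partial w},f\Bigr)(q),\qquad H=H_0H_1
\end{equation}
defines a chart of $J^1L$, with $V$ the part lying over $U\cap\{H_1\neq0\}$.

If $(u,v)$ is obtained from $(x,y)$ by a linear symplectic map, then $v\cdot du-y\cdot dx$ is the differential of a quadratic form. Adding this form to $z$, we get another chart with the same $H$ and $V$.

The following lemma allows us to deform a map across the poles of a chart.

\begin{lemma}\label{lem:lift}
For a chart of $Y$ and an open set $Y'\Subset Y$, there are an integer $N_1$ and a holomorphic map $E(P,e)\in Y$, defined for $P\in Y'$ and small $e\in\C^{2n+1}$, such that $E(P,0)=P$ and
\[
   \Theta(E(P,e))=\Theta(P)+H(P)^{N_1}e\qquad\text{if }H(P)\neq0.
\]
Where $H(P)=0$, the map $E$ has the same $1$-jet as $(P,e)\mapsto P$.
\end{lemma}
\begin{proof}
For large $N_1$, the vector fields $H^{N_1}\partial/\partial\Theta_j$ are holomorphic and divisible by $H^2$ near $\overline{Y'}$. Let $P_t$ be the trajectory from $P$ of their linear combination with coefficients $e$. Then $H(P_t)=H(P)f(t,P,e)$, where $f$ is holomorphic and $f(t,P,0)=1$. Hence $P_1-P$ is divisible by $H(P)^2$ in local coordinates, and
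\[
   \Theta(P_1)=\Theta(P)+H(P)^{N_1}e\int_0^1f^{N_1}dt.
\]
It remains to invert $e\mapsto e\int_0^1f^{N_1}dt$ near $e=0$.
\end{proof}

\subsection{The Main Lemma}
Fix a complete Riemannian metric on $X$.
\begin{mainlemma*}
Let $F\colon M\to X$ be an isotropic holomorphic immersion. For any positive numbers $\varepsilon$ and $R$, there is an isotropic holomorphic embedding $\tilde F\colon M\to X$ such that
\begin{enumerate}
\item[(i)] $\dist(\tilde F,F)<\varepsilon$ on $M$,
\item[(ii)] $\dist_{\tilde F}(o,\partial M)>R$.
\end{enumerate}
\end{mainlemma*}

\begin{proof}[Proof of the Main Theorem]
Apply the Main Lemma repeatedly to obtain embeddings $F_k$, and compact domains $M_k\ni o$ exhausting $M^\circ$, such that $\dist_{F_k}(o,\partial M_k)>k$. Consider a continuous map on $M$ which is holomorphic on $M^\circ$ and sufficiently close to $F_k$. It separates points at distance at least $1/k$. By the Cauchy estimates, it is an immersion on $M_k$, and the induced distance from $o$ to $\partial M_k$ exceeds $k$. We choose the later approximations so close that the sequence converges uniformly to a map near $F$ which has these properties for every $k$.
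\end{proof}

\subsection{Key Lemma}
\begin{keylemma*}
For each patch $U$ there is a constant $c_U>0$ with the following property. Let $Y$ be a contact manifold of dimension $2n+1$ with a chart $(\Theta,H,V)$ and a Riemannian metric which dominates $|dx|^2+|dy|^2$ on $V$. Let $F\colon M\to Y$ be a holomorphic Legendrian immersion and $a\colon\partial M\to[0,\infty)$ a continuous function such that
\begin{enumerate}
\item[(A-1)] $\supp a\subset U\cap F^{-1}(V)$,
\item[(A-2)] $\Theta(F(p))+(0,\eta,0)\in\Theta(V)$ for $p\in\supp a$ and $|\eta|\leq\max a$.
\end{enumerate}
Set $\Delta_p=\{F(p)\}$ if $a(p)=0$, and otherwise
\[
   \Delta_p=(\Theta|_V)^{-1}\bigl\{\Theta(F(p))+(0,\eta,0)\,;\,|\eta|\leq a(p)\bigr\}.
\]
Then for every $\varepsilon>0$ there is a holomorphic Legendrian immersion $\tilde F\colon M\to Y$ such that, for all $p\in\partial M$,
\begin{enumerate}
\item[(C-1)] $\dist(\tilde F(p),\Delta_p)<\varepsilon$,
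\item[(C-2)] $\dist_{\tilde F}(o,p)>\dist_F(o,p)+c_Ua(p)-\varepsilon$.
\end{enumerate}
\end{keylemma*}
It is essential that $c_U$ does not depend on $F$.

\begin{proof}[Proof of the Main Lemma]
We first find an immersion satisfying (i) and (ii). By Lemma~\ref{lem:tube}, we may replace $X$ by $Y=J^1L$ and $F$ by the zero section. Since $Y$ is Stein, the maximum principle shows that it suffices to approximate on $\partial M$.

Cover $\partial M$ by finitely many patches with charts \eqref{eq:standard} such that $H_1\neq0$ on $\overline U$. Shrink each $V$ by requiring $|y|,|z|<1$, and choose one metric which is admissible in the Key Lemma for all these charts. Using a partition of unity on $\partial M$ and treating the patches in turn, we are reduced to the following assertion.

\smallskip
\emph{Let $\chi\colon\partial M\to[0,1]$ be continuous with support in $U$, and let $F$ be a Legendrian immersion with $F(\supp\chi)\subset V$. Then $F$ can be approximated uniformly on $\partial M$ by Legendrian immersions $\tilde F$ with $\dist_{\tilde F}(o,p)>\dist_F(o,p)+R\chi(p)-\varepsilon$ for all $p\in\partial M$.}
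\smallskip

Let $m$ be a large integer and $t=R/(c_Um)$. We construct $F_0=F,F_1,\dots,F_m$. On $\supp\chi$, write $\Theta\circ F_k=(x_k,y_k,z_k)$ and
\[
   v_k=(x_k-x_0,\,y_k-y_0),\qquad e_k=z_k-z_0-y_0\cdot(x_k-x_0).
\]
Every complex hyperplane of $\C^{2n}$ contains a Lagrangian subspace. So, given $F_k$, there are a finite partition of unity $\{\chi_j\}$ on $\supp\chi$ and Lagrangian subspaces $\Lambda_j$ such that the Hermitian product satisfies
\[
   |\langle v_k(p),\lambda\rangle|\leq t|\lambda|\qquad(p\in\supp\chi_j,\ \lambda\in\Lambda_j).
\]
For each $j$ in turn, rotate the chart by a unitary symplectic map taking $\Lambda_j$ to the $y$-plane, and apply the Key Lemma with $a=t\chi\chi_j$. Call the result $F_{k+1}$.

The following statements hold up to errors which can be made as small as we please. Off $\supp\chi$, the boundary values are unchanged. For $p\in\supp\chi$, the point $F_{k+1}(p)$ is the end of a path from $F_k(p)$ which is tangent to $\xi$ and projects to a polygon in $\C^{2n}$ with sides $\lambda_j\in\Lambda_j$, $|\lambda_j|\leq t\chi_j(p)$. The distance from $o$ to $p\in\partial M$ has increased by at least $c_Ut\chi(p)$. Thus we can arrange that
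\[
   |v_{k+1}|^2\leq|v_k|^2+4t^2,\qquad |e_{k+1}-e_k|\leq t(|v_k|+2t).
\]
It follows that $v_k$ and $e_k$ are $O(m^{-1/2})$ for $k\leq m$, and the same holds for the intermediate maps. For large $m$, this guarantees (A-1) and (A-2) at every step, and $F_m$ proves the assertion.

Finally, we remove the double points. Let $\Psi$ be given by Lemma~\ref{lem:tube} for the immersion into $X$ just obtained. Maps $C^1$-close to this immersion have no double points in a fixed neighborhood of the diagonal of $M\times M$. Choose a finite-dimensional space of sections $\sigma$ of $L$ such that $(p,q,\sigma)\mapsto(j^1_p\sigma,j^1_q\sigma)$ is a submersion for $(p,q)$ outside this neighborhood. The analytic set $\{(P,Q)\,;\,\Psi(P)=\Psi(Q)\}$ has codimension at least $2n+1>\dim(M\times M)$. Hence $\Psi\circ j^1\sigma$ is an embedding for almost every small $\sigma$, and it still satisfies (i) and (ii).
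\end{proof}

\section{Proof of the Key Lemma}\label{sec:proof}
We fix the patch and set $\Sigma=\partial M\cap U$. The construction depends on a parameter $\delta\to0$, which is suppressed in the notation. All estimates are asserted for sufficiently small $\delta$, and \emph{how small $\delta$ has to be may depend on all the data}. The transpose of a matrix $A$ is $A^{\top}$, and $A^{-\top}$ is its inverse.

\subsection{Rescaling at the boundary}
For $p\in\partial M$, put
\[
  \ell_p(q)=2\,\partial\rho_p(q-p),\qquad d(p,q)=\frac{|\ell_p(q)|}{\delta},\qquad M_R=S\cap\{\rho\leq R\delta\}.
\]
The function $\ell_p$ is holomorphic. For $q$ near $M$ and $p,p'\in\partial M$, Taylor's formula gives
\begin{gather}
  \Re\ell_p(q)\leq\rho(q)-c|q-p|^2,\label{eq:convex}\\
  |\ell_{p'}(q)-\ell_p(q)-\ell_{p'}(p)|\leq C|p-p'|\,|q-p|.\label{eq:cocycle}
\end{gather}
Consequently, for $q\in M$,
\begin{equation}\label{eq:quasi}
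  \delta\, d(p,q)\geq|\rho(q)|+c|q-p|^2,\qquad d(p',p)\leq C\bigl(d(p',q)+d(p,q)\bigr).
\end{equation}
So $d$ is a quasi-distance on $\partial M$. On $\partial M$, the function $|\Re\ell_p|$ is comparable to $|q-p|^2$, and $\Im\ell_p$ has nonzero differential at $p$. Thus a $d$-ball of radius $t\leq1/\delta$ has area comparable to $(t\delta)^n$. If $\{p_i\}\subset\partial M$ is \emph{$r$-separated}, that is, $d(p_i,p_j)\geq r$ for $i\neq j$, it follows that
\begin{equation}\label{eq:count}
   \#\{i\,;\,d(p_i,q)\leq t\}\leq C_r(1+t)^n\qquad(q\in M,\ t\geq 0).
\end{equation}

For $p\in\Sigma$, let $\lambda(p)=2(\partial\rho/\partial w_j)(p)\in\C^n$, so that $\lambda_1(p)\neq0$. Let $A^0_p$ be the matrix with rows $\delta^{-1}\lambda(p),\delta^{-1/2}e_2,\dots,\delta^{-1/2}e_n$, where the $e_j$ are the standard unit vectors. Put
\[
   \zeta_p=A^0_p\,(w-w(p))\colon S\to\C^n,
\]
and let $\tau_p$ be its local inverse with $\tau_p(0)=p$. The map $\tau_p$ sends $\{|\zeta|\leq R\}$ onto a subset of $M_{C_R}$ of diameter $O(\delta^{1/2})$. Since $\ell_p=\lambda(p)\cdot(w-w(p))+O(|q-p|^2)$, we get from \eqref{eq:convex} and \eqref{eq:cocycle}
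\begin{equation}\label{eq:tempered}
\begin{aligned}
  |\zeta_p(q)|&\leq C_R(1+d(p,q)) &&(q\in M_R),\\
  \|A^0_{p'}(A^0_p)^{-1}\|&\leq C(1+d(p',p)) &&(p,p'\in\Sigma),\\
  d(p',\tau_p\zeta)&\geq\tfrac12d(p',p)-C_R &&(|\zeta|\leq R).
\end{aligned}
\end{equation}
For $q\in M$ and $d(p,q)\leq1$, we have more precisely $|\zeta_p(q)|\leq Cd(p,q)^{1/2}$. As $\delta\to0$, the functions $\ell_p\circ\tau_p/\delta$ and $\rho\circ\tau_p/\delta$ subconverge to polynomials. The limits of the latter have the form
\begin{equation}\label{eq:siegel}
   \hat\rho=\Re\zeta_1+Q(\zeta_2,\dots,\zeta_n),
\end{equation}
where $Q$ is a strictly plurisubharmonic real quadratic form.

We now introduce some terminology. A \emph{family} consists of maps depending on $\delta$ which, for each $R$, are holomorphic on $M_R$ when $\delta$ is small. A \emph{Legendrian family with limit $F$} is a family of Legendrian immersions whose distance from $F$ tends to zero uniformly on $M_R$ for each $R$. Let $\KK$ be a compact set of entire maps. Maps $f_p$, depending on $\delta$ and $p\in K$, \emph{tend to $\KK$ on $K$} if every sequence of them with $\delta\to0$ has a subsequence converging locally uniformly on $\C^n$ to an element of $\KK$.

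A holomorphic map is \emph{finite} at a point if that point is isolated in its fiber. For maps $u\colon\C^n\to\C^n$, this means that the multiplicity $\dim\mathcal O_\zeta/(u-u(\zeta))$ is finite. The multiplicity is upper semicontinuous in $(u,\zeta)$. A \emph{Lagrangian projection} is a linear map $\pi\colon\C^{2n}\to\C^n$ whose kernel is Lagrangian.

\begin{definition}
A \emph{type} is a compact set of entire maps $(\C^n,0)\to(\C^n,0)$ which are finite at $0$. A \emph{model} is a compact set of entire maps $\hat G\colon(\C^n,0)\to(\C^{2n},0)$ such that $\pi\circ\hat G$ is finite at $0$ for every Lagrangian projection $\pi$.
\end{definition}

A model $\GG$ determines a type $\KK(\GG)$, consisting of the maps $\pi\circ\hat G$ for which $\pi$ has orthonormal rows. Let $\EE$ be any compact set of entire maps $(\C^n,0)\to(\C^{2n},0)$. By compactness and semicontinuity,
\begin{equation}\label{eq:stable}
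  \{\hat G+b\circ\hat E\,;\,\hat G\in\GG,\ \hat E\in\EE,\ b\text{ linear},\ \|b\|\leq\epsilon\}
\end{equation}
is again a model if $\epsilon>0$ is small.

\subsection{The elementary deformation}
Consider a Legendrian family $G$ with limit $F$, in a manifold with a chart $\Theta=(u,v,z)$. Put $h=H_0\cdot(H\circ G)$, and let $N_1$ be given by Lemma~\ref{lem:lift} for a neighborhood of $F(M)$. Let $K'$ and $K$ be compact subsets of $\Sigma\cap F^{-1}(V)$, with $K'$ in the interior of $K$ relative to $\partial M$. For $p\in K$, let $A_p$ be either $A_p^0$, or $\delta^{-1/2}$ times a continuous $\GL(n,\C)$-valued function of $p$ independent of $\delta$. We write $u$ for $u\circ G$ and set
\[
   \hat u_p=A_p\bigl(u\circ\tau_p-u(p)\bigr).
\]

\begin{proposition}\label{prop:move}
For each type $\KK$ there are a model $\KK^+$ and positive constants $r$ and $C_{R,N}$, depending only on $\KK$ and the patch, with the following property. If the maps $\hat u_p$ tend to $\KK$ on $K$, then there are an $r$-separated set $\{p_i\}\subset K'$ and families $(g_i,\eta_i)$ with values in $\C\times\C^n$ such that:
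\begin{enumerate}
\item[(a)] Where $H\circ G\neq0$, we have $dg_i=\eta_i\cdot du$, and $d\eta_i$ vanishes on $\ker du$.
\item[(b)] For all $R$ and $N$, and for $p\in K$ and $|\zeta|\leq R$,
\[
   |g_i(\tau_p\zeta)|+|A_p^{-\top}\eta_i(\tau_p\zeta)|\leq C_{R,N}(1+d(p_i,p))^{-N}.
\]
Moreover, $(g_i,\eta_i)/h^{N_1}$ is holomorphic, and is $O(\delta^N)$ for every $N$, uniformly in $i$, at the points of $M_R$ at distance at least $\delta^{1/4}$ from $p_i$.
\item[(c)] If $\hat\eta_p=A_p^{-\top}\sum_i\eta_i\circ\tau_p$, then $(\hat u_p,\hat\eta_p-\hat\eta_p(0))$ tend to $\KK^+$ on $K'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the notion of a $u$-jet from the appendix. Let $s$ and $\Bad\subset\PP_s$ be as in Lemma~\ref{lem:bad}. Let $\mu$ bound the multiplicities at $0$ of the elements of $\KK$, and let $\LL$ be the operator of Lemma~\ref{lem:operator}, of order at most $m$.

\smallskip
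\emph{Step 1: peak solutions.}
Let $\varphi(t)=\int_1^2e^{t\sigma}\chi(\sigma)\,d\sigma$, where $\chi$ is a smooth function supported in $(1,2)$ with integral $1$. Then $\varphi$ is entire and $\varphi(0)=1$. Integration by parts gives $|\varphi(t)|\leq C_{R,N}(1+|t|)^{-N}$ for $\Re t\leq R$.

Let $\{p_i\}$ be a maximal $r$-separated subset of $K'$, where $r$ will be fixed in Step~2. Let $f_i$ belong to the unit ball of the space of tuples of polynomials of degree at most $m$, and put
\[
   k_i=\Bigl(\frac{h}{h(p_i)}\Bigr)^{N_2}\varphi\Bigl(\frac{\ell_{p_i}}{\delta}\Bigr)\,f_i\circ\zeta_{p_i}.
\]
On $\{h\neq0\}$, compute $\LL[A_{p_i}u]k_i$ in the local coordinates $\zeta_{p_i}$, and substitute $A_{p_i}\vt$ for the variable $\vt$ of $\PP_s$. This gives a $u$-jet $\Phi_i$, which depends linearly on $f_i$. Let $g_i$ and $\eta_i$ be its constant and linear parts.

Multiplication by a fixed power of $h$ makes $u$ and the vector fields $\partial/\partial w_j$ holomorphic and bounded. Hence $\Phi_i/h^{N_1}$ is holomorphic if $N_2$ is large, and (a) follows. The Cauchy estimates on $M_{R+1}$, together with \eqref{eq:convex}, give
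\begin{equation}\label{eq:crude}
   (\Phi_i/h^{N_1})(q)=O\bigl(\delta^{-N_3}(1+d(p_i,q))^{-N}\bigr)\qquad(q\in M_R)
\end{equation}
for every $N$, with $N_3$ independent of $N$. If $|q-p_i|\geq\delta^{1/4}$, then $d(p_i,q)\geq c\delta^{-1/2}$. This proves the second part of (b).

Define the $\hat u_p$-jet $\Phi_i^p(\zeta)(\vt)=\Phi_i(\tau_p\zeta)(A_p^{-1}\vt)$. We claim that
\begin{equation}\label{eq:decay}
   |\Phi_i^p(\zeta)|\leq C_{R,N}(1+d(p_i,p))^{-N}\qquad(p\in K,\ |\zeta|\leq R),
\end{equation}
with constants depending only on $\KK$ and the patch. If $|p-p_i|\geq\delta^{1/4}$, this follows for small $\delta$ from \eqref{eq:crude} with a larger $N$. Otherwise, the factor $(h/h(p_i))^{N_2}\circ\tau_p$ tends to $1$, and the derivatives of $\hat u_p$ are bounded in terms of $\KK$. The affine map $\zeta_{p_i}\circ\tau_p$, the matrix $A_{p_i}A_p^{-1}$ and their inverses are bounded by $C(1+d(p_i,p))$. So the coefficients of the operator and of the substitutions grow at most polynomially in $d(p_i,p)$. The decay of $\varphi$ and \eqref{eq:tempered} now give \eqref{eq:decay}, and hence (b).

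\smallskip
\emph{Step 2: choice of $r$.}
As $\delta\to0$, the linear maps $f_i\mapsto\Phi_i^{p_i}(\zeta)$ subconverge to maps $f\mapsto(\LL[\hat u](\psi f))(\zeta)$. Here $\hat u\in\KK$, and $\psi$ lies in a fixed compact set of entire functions with $\psi(0)=1$. The $m$-jet of $\psi f$ at $0$ is arbitrary, so these limits are surjective at $\zeta=0$ by Lemma~\ref{lem:operator}. By compactness, there are $r_0\in(0,1)$ and $c_0>0$ such that $f_i\mapsto\Phi_i^{p_i}(\zeta)$ is surjective, with singular values at least $c_0$, whenever $|\zeta|\leq r_0$. We fix $r$ so small that each $p\in K'$ satisfies $d(p_i,p)\leq1$ and $|\zeta_{p_i}(p)|\leq r_0$ for some $i$.

\smallskip
\emph{Step 3: choice of the $f_i$.}
Choose the $f_i$ independently and uniformly at random. Let $D$ be large, put $\theta=D^{-n-1}$, and set
\[
   Z_i=\{\zeta\,;\,|\zeta|\leq r_0,\ \tau_{p_i}\zeta\in\partial M\},\qquad
   \Xi_i=\sum_{d(p_j,p_i)\leq D}\Phi_j^{p_i}.
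\]
Let $E_i$ be the event that $\dist(\Xi_i(\zeta),\Bad)<2\theta$ for some $\zeta\in Z_i$.

By \eqref{eq:count} and \eqref{eq:decay}, the map $\Xi_i$ is bounded and Lipschitz on the unit ball, with constants independent of $D$. Fix $\zeta\in Z_i$ and all $f_j$ with $j\neq i$. By Step~2, the random vector $\Xi_i(\zeta)$ then has bounded density. Since $\Bad$ is algebraic of real codimension at least $2n$, its $\theta$-neighborhood in a fixed ball has volume $O(\theta^{2n})$; see \cite{Wo}. The set $Z_i$ lies in a real hypersurface which is a uniformly Lipschitz graph, so it has a $\theta$-dense subset with at most $C\theta^{1-2n}$ points. Therefore $E_i$ has probability at most $C\theta$.

By \eqref{eq:quasi} and \eqref{eq:count}, the event $E_i$ shares variables with at most $CD^n$ other events. The Lov\'asz local lemma \cite[Chapter 5]{AS} states that finitely many events can be avoided simultaneously if each has probability at most $P$, each is independent of the collection of all but $k$ of the others, and $eP(k+1)\leq1$. It applies here when $D$ is large. For large $D$, the terms omitted from $\Xi_i$ also sum to less than $\theta$, by \eqref{eq:decay}. We fix such a $D$, depending only on $\KK$ and the patch, and choose the $f_i$ so that no $E_i$ occurs.

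Put $\Phi^p=\sum_j\Phi_j^p$. For $p\in K'$ and $i$ as in Step~2, the polynomial $\Phi^p(0)$ is obtained from $\Phi^{p_i}(\zeta_{p_i}(p))$ by the substitution $A_{p_i}A_p^{-1}$, which is bounded together with its inverse. Since $\Bad$ is invariant, $\dist(\Phi^p(0),\Bad)\geq\theta'$ for a constant $\theta'>0$. We also have $|\Phi^p|\leq C_R$ on $\{|\zeta|\leq R\}$.

Let $\KK^+$ consist of all maps $(\hat u,\hat\eta-\hat\eta(0))$, where $\hat u\in\KK$ and $\hat\eta$ is the linear part of an entire $\hat u$-jet satisfying these inequalities. It is compact by Montel's theorem, and it is a model by Lemma~\ref{lem:bad}. This proves (c).
\end{proof}

Let $T\geq0$ be a continuous function on $K$, independent of $\delta$, and let $\beta>0$. Put
\[
   (g,\eta)=\delta^\beta\sum_iT(p_i)(g_i,\eta_i).
\]
By (b), \eqref{eq:count} and the continuity of $T$,
\begin{equation}\label{eq:weight}
   g\circ\tau_p=O(\delta^\beta),\qquad
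   A_p^{-\top}\eta\circ\tau_p=\delta^\beta\bigl(T(p)\hat\eta_p+o(1)\bigr),
\end{equation}
uniformly for $p\in K$ and bounded $\zeta$. The \emph{deformation of $G$ with weight $\delta^\beta T$} is the map $\tilde G$ given by
\begin{equation}\label{eq:deform}
   \Theta\circ\tilde G=\Theta\circ G+(0,\eta,g).
\end{equation}
In a small fixed neighborhood of $K'\cap\supp T$, this is to be solved by $(\Theta|_V)^{-1}$. Outside any smaller neighborhood, $e=(0,\eta,g)/(H\circ G)^{N_1}$ tends to zero by (b), and we put $\tilde G=E(G,e)$. The two definitions agree on the overlap.

By (a), the map $\tilde G$ is Legendrian. It is also an immersion. Indeed, where $H\circ G=0$, it has the same $1$-jet as $G$. Elsewhere, a vector annihilated by $d\tilde G$ is annihilated by $du$, hence by $d\eta$ and $dg$, and hence by $dG$.

If $\delta^\beta\|A_p\|\to0$, then $(g,\eta)\to0$ on $\partial M_R$, and so on $M_R$. In that case $\tilde G$ is well defined and is again a Legendrian family with limit $F$. This covers all the deformations below except the last one.

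\subsection{Inductive construction}
Write $\Gamma=(u,v)\circ G$. We call $G$ \emph{regular on $K$, with model $\GG$ and frame $B$}, if the maps
\[
   \delta^{-1/2}B(p)^{-1}\bigl(\Gamma\circ\tau_p-\Gamma(p)\bigr)
\]
tend to $\GG$ on $K$. Here $B(p)$ is a conformally symplectic matrix, continuous in $p$ and independent of $\delta$. Let $B^u$ and $B^v$ consist of its first and last $n$ rows, and let $\gr=B^u(B^u)^*$ be the \emph{Gram matrix}. The map $\gr^{-1/2}B^u$ is a Lagrangian projection with orthonormal rows. Thus Proposition~\ref{prop:move} applies with $A_p=\delta^{-1/2}\gr^{-1/2}$ and the type $\KK(\GG)$, whatever the frame may be.

\begin{lemma}\label{lem:step}
For each model $\GG$ there are a model $\GG'$ and a number $\epsilon(\GG)>0$ with the following property. Let $G$ be regular on $K$ with model $\GG$ and frame $B$, and let $T$ be a continuous function with
\begin{equation}\label{eq:large}
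   \|\bar\gr^{1/2}B^v\|\leq\epsilon(\GG)\,T.
\end{equation}
Then the deformation with weight $\delta T$ is regular on $K'$ with model $\GG'$ and frame $\diag(\gr^{1/2},T\bar\gr^{-1/2})$.
\end{lemma}
\begin{proof}
By \eqref{eq:weight}, the limits in the new frame are of the form
\[
  \bigl(\hat u,\ \hat\eta-\hat\eta(0)+T^{-1}\bar\gr^{1/2}B^v\hat G\bigr),
\]
where $(\hat u,\hat\eta-\hat\eta(0))\in\KK(\GG)^+$ and $\hat G\in\GG$. The assertion follows from \eqref{eq:stable}.
\end{proof}

Now let $F$ and $a\not\equiv0$ be as in the Key Lemma. Choose compact sets
\[
   \Sigma\cap F^{-1}(V)\supset K_0\supset K_1\supset\dots\supset K_{2n+3}\supset\supp a,
\]
each of which is a neighborhood of the next in $\partial M$. The $j$-th deformation uses $(K,K')=(K_{j-1},K_j)$. We call an object \emph{universal} if it depends only on $M$ and the patch.

\begin{lemma}\label{lem:start}
There is a Legendrian family with limit $F$ which is regular on $K_2$ with a universal model $\GG_0$.
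\end{lemma}
\begin{proof}
Take $\Psi$ and $L=F^*(TY/\xi)$ as in Lemma~\ref{lem:tube}. For large $N$, the vector field $H^N\partial/\partial z$ induces a section of $L$ which vanishes only where $H_1=H\circ F$ does. Let $(x^0,y^0,z^0)$ be the corresponding chart \eqref{eq:standard} of $J^1L$. We start with the constant family given by the zero section, which is $(w,0,0)$ in this chart.

For $u=x^0$ and $A_p=A^0_p$, we have $\hat u_p=\id$. The deformation $G$ with weight $\delta^{3/2}$ satisfies
\[
   x^0\circ G=w,\qquad y^0\circ G\circ\tau_p=\delta^{1/2}(\hat\eta_p)_1\,\lambda(p)+O(\delta).
\]
Pass to the symplectic coordinates
\[
   u=(y^0_1,x^0_2,\dots,x^0_n),\qquad v=(-x^0_1,y^0_2,\dots,y^0_n).
\]
On $K_1$, the maps $\delta^{-1/2}(\Gamma\circ\tau_p-\Gamma(p))$ tend to a universal compact set $\EE$. Their $u$-components tend to the set $\KK$ of maps
\[
   \bigl(\lambda_1(\hat\eta_1-\hat\eta_1(0)),\zeta_2,\dots,\zeta_n\bigr),
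\]
where $(\id,\hat\eta-\hat\eta(0))\in\{\id\}^+$ and $\lambda_1$ lies in a fixed compact subset of $\C\setminus\{0\}$. These are Lagrangian projections of elements of a model, so $\KK$ is a universal type.

Deform again, with $A_p=\delta^{-1/2}I$ and weight $\delta T$. Take a constant $T$ so large that \eqref{eq:stable}, formed with $\KK^+$, $\EE$ and $\epsilon=1/T$, is a model $\GG_0$. The new family, still called $G$, is regular on $K_2$ with model $\GG_0$ and frame $\diag(I,TI)$.

Finally, consider $\Psi\circ G$. The variation of $G\circ\tau_p$ is $O(\delta^{1/2})$. By the Legendrian condition, it lies, up to $o(\delta^{1/2})$, in the contact plane at the point $p$ of the zero section. The differential of $\Psi$ maps this plane conformally symplectically onto $\xi_{F(p)}$. Hence $\Psi\circ G$ is regular in the given chart of $Y$, with the same model and a new frame.
\end{proof}

The frame obtained in this way depends on $F$ and may be very far from conformal. The next $2n$ deformations correct its Gram matrix.

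\begin{lemma}\label{lem:round}
There is a Legendrian family with limit $F$ which is regular on $K_{2n+2}$ in the chart $(x,y,z)$, with a universal model $\GG_{2n}$ and with Gram matrix $b^2I$ for some constant $b>0$.
\end{lemma}
\begin{proof}
Put $\GG_j=\GG_{j-1}'$ and $\epsilon_0=\min_{j<2n}\epsilon(\GG_j)$. Start with the family of Lemma~\ref{lem:start} and $(u,v)=(x,y)$. By \emph{operation $j$} we mean an application of Lemma~\ref{lem:step}, followed by the change of coordinates $(u_j,v_j)\mapsto(v_j,-u_j)$. The change of coordinates permutes two rows of the frame, up to sign, and does not affect the model. Thus operation $j$ alters only the $j$-th row and column of $\gr$. Their off-diagonal entries become zero, and the diagonal entry becomes $T^2(\gr^{-1})_{jj}$.

Perform the operations $1,\dots,n$, choosing $T$ each time so that the new diagonal entry is a constant $b_j^2$. Take $b_j$ so large that \eqref{eq:large} holds and, for $j>1$, that $b_{j-1}\leq\epsilon_0b_j$. We then have $\gr=\diag(b_1^2,\dots,b_n^2)$.

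Perform the operations $1,\dots,n$ once more, with $T=bb_j$. For $j=1$, condition \eqref{eq:large} holds if $b$ is large. For $j>1$, the current frame has orthogonal rows, and the norms of conjugate rows have product $bb_{j-1}$. So the left side of \eqref{eq:large} equals $bb_{j-1}\leq\epsilon_0T$. At the end, $\gr=b^2I$ and $(u,v)=(-x,-y)$, and we change the sign.
\end{proof}

\subsection{Extrinsic distance}
Let $G$ be the family of Lemma~\ref{lem:round}. Apply Proposition~\ref{prop:move} with $u=x$, $A_p=\delta^{-1/2}b^{-1}I$ and the universal type $\KK=\KK(\GG_{2n})$. By (b) and \eqref{eq:count}, there is a universal $\kappa>0$ with $\kappa|\hat\eta_p(0)|\leq1$. We use the weight $\delta^{1/2}b\kappa a$. Then \eqref{eq:weight} reads
\begin{equation}\label{eq:final}
   \eta\circ\tau_p=\kappa a(p)\hat\eta_p+o(1)\qquad(p\in K_{2n+2}).
\end{equation}
In particular, $|\eta|\leq a+o(1)$ and $g=o(1)$ on $\partial M$. By the maximum principle, $|\eta|\leq\max a+o(1)$ and $g=o(1)$ on $M$. Hence, by (A-2), the deformation \eqref{eq:deform} is defined near $M$. We call it $\tilde F$. It satisfies (C-1) for small $\delta$.

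From now on, the constants $C$ may depend on $F$. By (b), the holomorphic maps $\delta^{1/2}\eta_i$ and $(\ell_{p_i}/\delta)^{n+2}\delta^{1/2}\eta_i$ are uniformly bounded on $\partial M$, and hence on $M$. Summing over $i$ and using \eqref{eq:quasi} and \eqref{eq:count}, we obtain the first of the estimates
\begin{equation}\label{eq:layer}
   |\eta|\leq\frac{C}{1+|\rho|/\delta},\qquad \dist(\tilde F,F)\leq C|\eta|+o(1)\qquad\text{on }M.
\end{equation}
The second follows from \eqref{eq:deform}.

\subsection{Interior distance}
We must show that a path cannot save length by running along the thin layer in which $\eta$ is large.

\begin{lemma}\label{lem:nocurve}
Let $(\hat\eta,\hat\rho)$ be a limit of $(\hat\eta_p,\rho\circ\tau_p/\delta)$ along a sequence for which $\delta\to0$ and $p$ converges to a point of $\supp a$. Then $\hat\eta$ is finite at every point of $\{\hat\rho\leq0\}$.
\end{lemma}
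\begin{proof}
The set of such limits is compact, and each $\hat\eta$ is finite at $0$ by (c). Call $(\hat\eta,\hat\rho,\zeta)$ \emph{bad} if $\hat\rho(\zeta)\leq0$ and $\hat\eta$ is not finite at $\zeta$. This is a closed condition.

Given a bad triple, replace $p$ by the point $p'\in\partial M$ nearest to $\tau_p\zeta$. Then $d(p,p')$ is bounded, so the changes of coordinates $\zeta_{p'}\circ\tau_p$ subconverge to an affine automorphism. Since $A_p$ does not depend on $p$, we obtain a new bad triple with the same value of $\hat\rho(\zeta)$, and with $|\zeta|\leq C|\hat\rho(\zeta)|$.

Thus, if bad triples exist, $\hat\rho(\zeta)$ attains a maximum among them, at a triple with $|\zeta|\leq C|\hat\rho(\zeta)|$. The maximum is negative because $\zeta\neq0$. The fiber of $\hat\eta$ contains a nonconstant holomorphic disc centered at $\zeta$ and lying in $\{\hat\rho<0\}$. All its points are bad. So the subharmonic function $\hat\rho$ on the disc has an interior maximum and is constant. By \eqref{eq:siegel}, first $\zeta_2,\dots,\zeta_n$ and then $\zeta_1$ are constant on the disc, a contradiction.
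\end{proof}

\begin{lemma}\label{lem:short}
Let $\delta\to0$, and let $\gamma$ be paths in $M$ from $o$ whose end points converge to $p_*$. Then the lower limit of the lengths of $\tilde F\circ\gamma$ is at least $\dist_F(o,p_*)$.
\end{lemma}
\begin{proof}
We may assume that the lengths are bounded. Fix $t,\theta>0$. We claim that, for small $\delta$, every subarc of $\gamma$ of $\dist_F$-diameter at least $t$ contains a point where $|\eta|<\theta$.

Suppose not. By \eqref{eq:layer} and (b), the offending subarcs lie within $O(\delta)$ of $\partial M$ and approach $\supp a$. Each of their points has the form $\tau_p\zeta_0$ with $|\zeta_0|\leq C/\theta$, where $p$ is the nearest boundary point. Follow the subarc from such a point until $|\zeta_p-\zeta_0|=1$, and repeat. Each piece has diameter $O(\delta^{1/2})$, so the number of pieces tends to infinity. We can therefore select pieces whose images under $\tilde F$ have length tending to zero. In the coordinates $\zeta_p$, they subconverge in the Hausdorff sense to a continuum of diameter at least $1$ in $\{\hat\rho\leq0\}$. By \eqref{eq:final}, the limit of $\kappa a(p)\hat\eta_p$ is constant and nonzero on it. This contradicts Lemma~\ref{lem:nocurve} and proves the claim.

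Let $0<\epsilon<1/2$. As $F$ is an immersion, for small $t$ we have
\[
   \dist(F(q),F(q'))\geq(1-\epsilon)\dist_F(q,q')\qquad\text{if }\dist_F(q,q')\leq2t.
\]
By the claim, we can choose successive points $q_0=o,q_1,\dots$ on $\gamma$ with $|\eta(q_j)|<\theta$ and $t\leq\dist_F(q_j,q_{j+1})\leq2t$, until we are within $2t$ of the end point. If $\theta$ is small compared with $\epsilon t$, then \eqref{eq:layer} gives
\[
   \dist\bigl(\tilde F(q_j),\tilde F(q_{j+1})\bigr)\geq(1-2\epsilon)\dist_F(q_j,q_{j+1}).
\]
Hence the lower limit is at least $(1-2\epsilon)(\dist_F(o,p_*)-2t)$. Let $t$ and $\epsilon$ tend to zero.
\end{proof}

\subsection{Completion of the proof}
If $(\hat u,\hat v)$ belongs to the universal model $\KK^+$, then $\hat v$ has no zeros on some sphere about $0$ of radius less than $1$. By compactness, there is a universal $c_1>0$ such that every path from $0$ to the unit sphere contains a point where $|\hat v|\geq c_1$. We set
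\[
   c_U=\kappa c_1.
\]

Suppose that (C-2) fails along a sequence $\delta\to0$. After passing to a subsequence, there are points $p\to p_*$ in $\partial M$ and paths $\gamma$ from $o$ to $p$ such that $\tilde F\circ\gamma$ has length at most
\[
   \dist_F(o,p_*)+c_Ua(p_*)-\varepsilon/2.
\]
If $a(p_*)=0$, this contradicts Lemma~\ref{lem:short}. Otherwise, cut $\gamma$ at its last point on $\tau_p(\{|\zeta|=1\})$. By \eqref{eq:final} and (c), and because the metric dominates $|dy|^2$, the image of the final part has length at least $c_Ua(p_*)-o(1)$. By Lemma~\ref{lem:short}, the image of the initial part has length at least $\dist_F(o,p_*)-o(1)$. This is again a contradiction, and the Key Lemma is proved. \qed

\section{Applications}\label{sec:appl}
\subsection{Bounded Legendrian and Lagrangian submanifolds}
\begin{theorem}\label{thm:ball}
Let $M\subset\C^n$ be a compact strongly pseudoconvex domain, for instance $\overline{\B^n}$.
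\begin{enumerate}
\item Every nonempty open subset of a complex contact manifold of dimension $2n+1$ contains a topologically embedded copy of $M$ whose interior is a complete Legendrian submanifold biholomorphic to $M^\circ$.
\item There is a complete bounded holomorphic Lagrangian immersion $M^\circ\to\C^{2n}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), apply the Main Theorem to $w\mapsto(tw,0,0)$ in a Darboux neighborhood, with $t>0$ small. For (2), let $(x,y,z)$ be a complete bounded Legendrian embedding into $\C^{2n+1}$. Since $dz=y\cdot dx$ and $y$ is bounded, the induced metric is comparable to $|dx|^2+|dy|^2$. So the Lagrangian map $(x,y)$ is a complete immersion.
\end{proof}

\subsection{Improper affine fronts}
We call a map $(\alpha,t)$ from a real $2n$-manifold to $\R^{2n}\times\R$ an \emph{improper affine front} if there is a map $\nu$ to $\R^{2n}$ such that $(\alpha,\nu)$ is an immersion,
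\[
   dt=\langle\nu,d\alpha\rangle\qquad\text{and}\qquad\det d\nu=\det d\alpha.
\]
At its regular points, it is the graph of a solution of $\det\operatorname{Hess}t=1$. It is \emph{weakly complete} if $|d\alpha|^2+|d\nu|^2$ is complete. The case $n=1$ of the next theorem is one of the applications in \cite{MUY}.

\begin{theorem}\label{thm:affine}
For every $n\geq1$, there is a weakly complete improper affine front $\B^n\to\R^{2n+1}$ which extends continuously to $\overline{\B^n}$ and whose regular set is open and dense.
\end{theorem}
\begin{proof}
Let $(x,y,z)$ be given by the Main Theorem, close to $(w,0,0)$ on $\overline{\B^n}$. We identify $\R^{2n}$ with $\C^n$ and use the holomorphic representation formula (cf.\ \cite{Co,Ma})
\[
   \alpha=x+\bar y,\qquad \nu=x-\bar y,\qquad t=\tfrac12\bigl(|x|^2-|y|^2\bigr)+\Re(x\cdot y-2z).
\]
The equation $dz=y\cdot dx$ gives $dt=\Re(\bar\nu\cdot d\alpha)$. The complexified Jacobian matrices of $\alpha$ and $\nu$ are conjugate by $\diag(I,-I)$, so they have the same determinant. The metric $|d\alpha|^2+|d\nu|^2=2(|dx|^2+|dy|^2)$ is complete, as in Theorem~\ref{thm:ball}. Finally, $\det d\alpha$ is real analytic, and it is nonzero at the origin by the Cauchy estimates.
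\end{proof}

\appendix
\section{Generating functions over a finite map}
Let $\PP_s$ be the space of polynomials of degree at most $s$ in $\vt\in\C^n$, where $s\geq2$. Let $u$ be a holomorphic map from an $n$-manifold to $\C^n$. A holomorphic $\PP_s$-valued function
\[
   \Phi=\sum_{|\gamma|\leq s}g_\gamma\frac{\vt^\gamma}{\gamma!}
\]
is a \emph{$u$-jet} if
\begin{equation}\label{eq:jet}
   dg_\gamma=\sum_jg_{\gamma+e_j}\,du_j\qquad(|\gamma|<s).
\end{equation}
Its constant part is $g=g_0$, and its linear part is $\eta=(g_{e_1},\dots,g_{e_n})$. The $u$-jets form a vector space. If $\Phi$ is an $Au$-jet, where $A\in\GL(n,\C)$, then $\Phi(A\vt)$ is a $u$-jet.

\begin{lemma}\label{lem:operator}
Given $n$, $s$ and $\mu$, there is a linear differential operator $\LL[u]$ on $\C^n$, taking finite tuples $k$ of functions to $\PP_s$-valued functions, whose coefficients are fixed polynomials in the derivatives of positive order of $u$, such that:
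\begin{enumerate}
\item $\LL[u]k$ is a $u$-jet for all holomorphic $u$ and $k$.
\item If $u$ has multiplicity at most $\mu$ at $w_0$, then $k\mapsto(\LL[u]k)(w_0)$ is onto $\PP_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $m=2sn(\mu-1)+s$. Consider operators $P_\gamma=\sum_{|\beta|\leq m}\partial^\beta\circ a_{\gamma\beta}$, $|\gamma|\leq s$, with the coefficients written on the \emph{right}. The functions $g_\gamma=P_\gamma k$ satisfy \eqref{eq:jet} for every function $k$ exactly when
\begin{equation}\label{eq:syzygy}
   \partial_i\circ P_\gamma=\sum_j(\partial_iu_j)\,P_{\gamma+e_j}\qquad(|\gamma|<s,\ 1\leq i\leq n).
\end{equation}
Move the factors $\partial_iu_j$ to the right of the $\partial^\beta$ by Leibniz' rule. Then \eqref{eq:syzygy} becomes a system of linear \emph{algebraic} equations
\[
   \mathsf M(j^{m+1}u)\,a=0,\qquad a=(a_{\gamma\beta}),
\]
in which no derivative of $a$ occurs. Here $j^{m+1}u$ denotes the derivatives of orders $1,\dots,m+1$, and $\mathsf M$ is a matrix over the polynomial ring in these variables. Let $a^1,\dots,a^q$ generate its kernel over this ring. Define the $\gamma$-component of $\LL[u](k_1,\dots,k_q)$ to be
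\[
   \sum_{l,\beta}\partial^\beta\bigl(a^l_{\gamma\beta}(j^{m+1}u)\,k_l\bigr).
\]
Then (1) holds.

To prove (2), assume that $w_0=0$ and $u(0)=0$. Put $u_\alpha=u+\alpha$, where $\alpha$ ranges over the polynomial maps of degree at most $m+1$ without constant term. The map $(\alpha,w)\mapsto j^{m+1}u_\alpha(w)$ is a submersion. Hence the ring of holomorphic germs in $(\alpha,w)$ at the origin is flat over our polynomial ring. Every holomorphic solution $a(\alpha,w)$ of $\mathsf M(j^{m+1}u_\alpha)a=0$ is therefore a combination of the $a^l$ with holomorphic coefficients. Setting $\alpha=0$, we see that the corresponding $u$-jet $(P_\gamma1)$ lies in the image of $\LL[u]$. It now suffices, for a given $\Pi\in\PP_s$, to find operators $P_\gamma$ of order at most $m$, holomorphic in $(\alpha,w)$, which satisfy \eqref{eq:syzygy} for $u_\alpha$ and $P_\gamma1=(\partial^\gamma\Pi)\circ u_\alpha$.

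By the Weierstrass preparation theorem, the germs in $(\alpha,w)$ form a module with $\mu$ generators over the germs in $(\alpha,x)$, through $x=u_\alpha(w)$. By the Cayley--Hamilton theorem, there are monic polynomials $R_i$ of degree $\mu$ in $w_i$, with coefficients holomorphic in $(\alpha,x)$, which vanish on the graph $x=u_\alpha(w)$. Regard $x$ and $w$ as independent variables, and put
\[
   Q_i=\frac{\partial R_i}{\partial w_i},\qquad
   \nabla_j=\frac{\partial}{\partial x_j}-\sum_i\frac{1}{Q_i}\frac{\partial R_i}{\partial x_j}\frac{\partial}{\partial w_i}.
\]
The $\nabla_j$ commute, since generically they are coordinate vector fields of the system $(\alpha,x,R_1,\dots,R_n)$.

Consider differential operators $P$ in $w$, with coefficients holomorphic in $(\alpha,x,w)$ and written on the left, acting on functions $k(w)$. Let $\DD_N$ be the set of those for which the coefficients of $\partial_{w_i}\circ P$ are divisible by $Q_i^N$ for every $i$. Then
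\begin{equation}\label{eq:loss}
   \nabla_j\DD_N\subset\DD_{N-2}\qquad(N\geq2).
\end{equation}
Indeed, apply $\partial_{w_l}$ to $\nabla_jP$. The term $\partial_{x_j}P$ and the term with $i=l$ lose at most two factors $Q_l$. For $i\neq l$, the coefficients of $\partial_{w_i}\partial_{w_l}P$ are divisible by both $Q_i^N$ and $Q_l^N$, because $Q_i$ is independent of $w_l$ and conversely. The germs $Q_i$ and $Q_l$ are coprime, being polynomials in different variables with nonzero constant leading coefficients. So these coefficients are divisible by $Q_i^NQ_l^N$, which proves \eqref{eq:loss}.

For fixed $\alpha$, we have $Q_i\,dw_i=-\sum_j(\partial R_i/\partial x_j)\,dx_j$ on the graph. Therefore
\begin{equation}\label{eq:chain}
   d(Pk)=\sum_j(\nabla_jPk)\,dx_j\quad\text{on the graph, if }P\in\DD_1.
\end{equation}

The polynomial $q_i=(Q_i/\mu)^{2s}$ is monic of degree $d=2s(\mu-1)$ in $w_i$. Define
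\[
   T_i=\frac1{d!}\sum_{l=0}^d(-1)^l\bigl(\partial_{w_i}^{d-l}q_i\bigr)\,\partial_{w_i}^l.
\]
Then $T_i1=1$, and $\partial_{w_i}\circ T_i=(-1)^dq_i\,\partial_{w_i}^{d+1}/d!$ because the sum telescopes. The $T_i$ commute with each other. Hence $P=\Pi(x)T_1\cdots T_n$ belongs to $\DD_{2s}$, and $P1=\Pi(x)$. By \eqref{eq:loss} and \eqref{eq:chain}, the operators $P_\gamma=(\nabla^\gamma P)|_{x=u_\alpha(w)}$ have the required properties.
\end{proof}

The second lemma rests on Tougeron's argument that finite multiplicity fails only in infinite codimension \cite{To}.

\begin{lemma}\label{lem:bad}
There are an integer $s\geq2$ and a $\GL(n,\C)$-invariant algebraic set $\Bad\subset\PP_s$, of complex codimension at least $n$, with the following property. If $u$ is finite at $0$, and $\Phi$ is a $u$-jet with linear part $\eta$ and with $\Phi(0)\notin\Bad$, then $\pi\circ(u,\eta)$ is finite at $0$ for every Lagrangian projection $\pi$.
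\end{lemma}
\begin{proof}
For a polynomial $\Pi$ and a Lagrangian subspace $\Lambda=\ker\pi$, let $I\subset\mathcal O_0$ be the ideal generated by the components of
\[
   f(\vt)=\pi\bigl(\vt,\nabla\Pi(\vt)-\nabla\Pi(0)\bigr),
\]
where $\nabla$ now denotes the gradient. Let $\mm$ be the maximal ideal. By Nakayama's lemma, $\dim\mathcal O_0/(I+\mm^s)<s$ if and only if $\dim\mathcal O_0/I<s$, and then $\mm^{s-1}\subset I$. So the pairs $(\Lambda,\Pi)$ with $\dim\mathcal O_0/I\geq s$ form a closed algebraic subset $W_s$ of $\mathrm{LG}\times\PP_s$, where $\mathrm{LG}$ is the Lagrangian Grassmannian. For $s'>s$, truncation maps $W_{s'}$ into $W_s$.

Every pair $(\Lambda,\Pi)\in\mathrm{LG}\times\PP_s$ is the truncation of a pair of finite multiplicity. To see this, write $\Lambda=\{(x,y)\,;\,x\in E,\ y|_E=dQ(x)\}$, where $E\subset\C^n$ is a subspace and $Q$ is a quadratic form on $E$. The zeros of $f$ are the critical points of $(\Pi-d\Pi_0)|_E-Q$. Add to $\Pi$ the sum of the $(s+1)$-st powers of linear functions which restrict to coordinates on $E$. The gradient on $E$ then becomes a proper polynomial map, and so has finitely many zeros.

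Consequently, for large $s'$, the set $W_{s'}$ does not contain the preimage of any irreducible component of $W_s$. These preimages are irreducible, so the codimension of $W_s$ tends to infinity. Choose $s$ so that it is at least $n+\dim\mathrm{LG}$, and let $\Bad$ be the projection of $W_s$ to $\PP_s$. It is closed and algebraic because $\mathrm{LG}$ is projective. It is invariant because a linear substitution in $\Pi$ acts symplectically on the graph of $\nabla\Pi$.

Now let $u(0)=0$ and $\Pi=\Phi(0)\notin\Bad$. Restrict everything to a nonconstant holomorphic arc through $0$. On it, $u$ vanishes to some finite order $\nu\geq1$. The functions $g_\gamma-(\partial^\gamma\Pi)\circ u$ vanish at $0$ and satisfy \eqref{eq:jet}. By descending induction on $|\gamma|$, they vanish to order greater than $(s-|\gamma|)\nu$. In particular, $\eta-\nabla\Pi\circ u$ has order greater than $(s-1)\nu$. On the other hand, $f\circ u$ has order at most $(s-1)\nu$, since $\mm^{s-1}\subset I$. Hence $\pi\circ(u,\eta)$ is not constant on the arc, and the lemma follows.
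\end{proof}

\end{document}
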